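\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\title[Fill-in inequalities without the spin assumption]{Sharp fill-in inequalities and rigidity for initial data sets without the spin assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

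\begin{document}

\begin{abstract}
We bound the spacetime mean curvature of the boundary of a compact oriented initial data set with the dominant energy condition, in terms of the hyperspherical radius and in terms of the length of a shortest essential boundary curve. The bounds are sharp and hold in every dimension with no spin assumption, and equality occurs only for graphs in Minkowski space and their quotients. This extends the recent theorems of Chow for spin manifolds. In the systolic inequality we also remove the assumption on the first Betti number and replace the stable systole by a larger quantity. The proofs use $\mu$-bubble slicing with a vector-valued potential and an energy estimate on regularized Jang graphs.
\end{abstract}

\maketitle

\section{Introduction}

An energy condition in a compact region limits how large the mean curvature of its boundary can be, relative to the intrinsic size of that boundary. Chow \cite{Chow} recently found sharp forms of this principle for spin initial data sets and determined the equality cases. In this paper, we show that his theorems hold without the spin assumption in every dimension, and we strengthen his systolic inequality.

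Throughout, $(M^n,g)$ is a smooth compact connected oriented Riemannian manifold with nonempty boundary $\Sigma$, and $k$ is a symmetric two-tensor on $M$. The dominant energy condition is $\mu\geq|J|_g$, where
\[
\mu=\tfrac12\bigl(R_g+(\tr_gk)^2-|k|_g^2\bigr),\qquad J=\dv_gk-d\tr_gk.
\]
We write $\nu$ for the outward unit normal of $\Sigma$, $h$ for its second fundamental form, $H=\tr h$ for its mean curvature (positive for a Euclidean ball), and $P=\tr_\Sigma k$. We call $f\in C^\infty(M)$ a \emph{height function} if
\[
f\text{ is constant on }\Sigma\qquad\text{and}\qquad k=(1+|df|_g^2)^{-1/2}\Hess_gf,
\]
and we then put $\bar g=g+df\otimes df$. The graph of $f$ in $(M\times\R,\bar g-dt^2)$ has induced metric $g$ and second fundamental form $k$. If $(M,\bar g)$ is a Euclidean domain, this presents $(M,g,k)$ as a spacelike graph in Minkowski space whose boundary lies at constant height.

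The hyperspherical radius $\Rad(\Sigma)$ is the supremum of the numbers $r$ such that $\Sigma$ admits an $r^{-1}$-Lipschitz map of nonzero degree to the unit sphere $S^{n-1}$. For spin manifolds with $R_g\geq0$, Gromov \cite[Section~4.3]{Gromov} showed that $\min H\leq(n-1)/\Rad(\Sigma)$, and the equality case was settled in \cite{CHZ}. The hyperbolic counterpart and its equality case are in \cite{BTW,AL}. Our first result is the general spacetime inequality.

\begin{theorem}\label{thm:radius}
Let $(M^n,g,k)$, $n\geq2$, satisfy $\mu\geq|J|_g$, and let $\Sigma$ be connected. Then
\[
\min_\Sigma\left(H-\sqrt{P^2+\frac{(n-1)^2}{\Rad(\Sigma)^2}}\right)\leq0.
\]
Equality holds if and only if there is a height function for which $(M,\bar g)$ is a closed Euclidean ball of radius $\Rad(\Sigma)$.
\end{theorem}

For spin manifolds this is \cite[Theorem~1.1]{Chow}; the inequality for spin manifolds with $3\leq n\leq7$ and $H>|P|$ is due to Raulot \cite{Raulot}. Without the spin assumption, the cases $k=0$ and $k=g$ were known. Jiang and Wang \cite{JW} proved both in all dimensions $n\geq3$, building on the scalar-mean comparison theorem of Wang, Wang, Xie, and Zhu \cite{WWXZ}. See \cite{WWZ,Lu} for results in low dimensions.

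We next turn to boundary curves. Let $n\geq3$, write $\mathbb T^r=(\R/2\pi\mathbb Z)^r$, and suppose that
\begin{equation}\label{eq:top}
\Theta:M\to\mathbb T^{n-2}\text{ and }\theta_0:\Sigma\to\mathbb T^1\text{ are smooth maps with }\deg(\theta_0,\Theta|_\Sigma)\neq0.
\end{equation}
Let $\sigma\in(0,\infty)$ be the infimum of the lengths of the closed curves $\gamma$ in $\Sigma$ with $\int_\gamma d\theta_0\neq0$. For $n\leq7$ and $R_g\geq0$, Brendle and Hung \cite{BH} proved that $\min H\leq2\pi/\sigma$, and Wang \cite{Wang} proved rigidity.

\begin{theorem}\label{thm:systole}
Let $(M^n,g,k)$, $n\geq3$, satisfy $\mu\geq|J|_g$ and \eqref{eq:top}. Then
\[
\min_\Sigma\left(H-\sqrt{P^2+\frac{4\pi^2}{\sigma^2}}\right)\leq0.
\]
Equality holds if and only if there is a height function for which the universal cover of $(M,\bar g)$ is the Euclidean product $B^2(\sigma/2\pi)\times\R^{n-2}$.
\end{theorem}

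The corresponding result \cite[Theorem~1.2]{Chow} assumes that $M$ is spin and that $\Sigma$ is connected with $b_1(\Sigma)=n-1$, and it has the stable one-systole in place of $\sigma$. Since $\operatorname{stsys}_1(\Sigma)\leq\sigma$, it follows from Theorem~\ref{thm:systole}. The gap can be arbitrarily large: the product of $B^2(r)$ with a small flat torus has $\sigma=2\pi r$ and attains equality above, while its stable systole is small. For $n\geq8$, Theorem~\ref{thm:systole} appears to be new even when $k=0$ and $M$ is spin.

Theorem~\ref{thm:radius} is a consequence of the following rigidity theorem. Here $\|\cdot\|_{\tr}$ denotes the sum of the singular values, and the degree on a disconnected boundary is the sum over its components.

\begin{theorem}\label{thm:rigidity}
Let $(M^n,g,k)$, $n\geq2$, satisfy $\mu\geq|J|_g$. Let $N:\Sigma\to S^{n-1}$ be a Lipschitz map of nonzero degree such that
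\[
H\geq\sqrt{P^2+\|dN\|_{\tr}^2}\qquad\text{almost everywhere}.
\]
Then there is a height function for which $(M,\bar g)$ is a compact convex Euclidean domain with smooth boundary. The map $N$ is its Gauss map up to an orthogonal transformation, and equality holds on $\Sigma$. Conversely, all such data, with the Gauss map as $N$, satisfy the hypotheses.
\end{theorem}

For spin manifolds and smooth maps this is \cite[Theorem~1.3]{Chow}, which extends \cite{BBCH}. For $k=0$, rigidity without the spin assumption was obtained in \cite{WWXZ} under comparison with a given strictly convex domain. The normalized comparison theorem \cite[Corollary~1.4]{Chow} is deduced there from \cite[Theorem~1.3]{Chow} without further use of spinors, so it too holds for all oriented manifolds.

The systolic inequality has a similar refinement, in which the boundary quantity is allowed to vary. Under \eqref{eq:top}, let $\mathcal C$ be the set of closed curves $\gamma$ in $\Sigma$ that are contractible in $M$ and satisfy $\int_\gamma d\theta_0\neq0$.

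\begin{theorem}\label{thm:curves}
Let $(M^n,g,k)$, $n\geq3$, satisfy $\mu\geq|J|_g$, $H>|P|$, and \eqref{eq:top}. Then $\mathcal C$ is nonempty and
\[
\inf_{\gamma\in\mathcal C}\int_\gamma\sqrt{H^2-P^2}\,ds\leq2\pi.
\]
Equality holds if and only if there is a height function for which the universal cover of $(M,\bar g)$ is $K_0\times\R^{n-2}$, with $K_0\subset\R^2$ a compact convex domain with smooth boundary.
\end{theorem}

In Section~\ref{sec:slicing}, we prove a slicing theorem in all dimensions by the descent method of Schoen and Yau \cite{SY79}, using Gromov's $\mu$-bubbles \cite{Gromov}. The singular sets are treated with nearly superharmonic functions that are large near them. This idea comes from Bi, Hao, He, Shi, and Zhu \cite{BHHSZ} and Brendle and Wang \cite{BW}; see also Bi and Zhu \cite{BZ}. We combine it with the shielding principle of \cite{LUY}, and we need neither a conformal blow-up nor capillary hypersurfaces. In Section~\ref{sec:estimate}, we deduce a sharp eigenvalue estimate. In Section~\ref{sec:jang}, we apply it to regularized Jang graphs. Such graphs were combined with shielding in \cite{BW2} and with spinors in \cite{Chow2}, and a complete Jang graph was used for $k=g$ in \cite{JW}. The new point is that the unit normals of the graphs converge in the equality case, with no uniform estimate for the Jang equation. This gives the metric $\bar g$ and Theorem~\ref{thm:rigidity}. Section~\ref{sec:radius} treats the hyperspherical radius, and Section~\ref{sec:systole} the systole.

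\section{Slicing with a vector-valued potential}\label{sec:slicing}

Let $Y^d$ be an oriented Riemannian manifold without boundary, possibly incomplete or disconnected. For a weight $\psi\in C^\infty(Y)$ and a smooth map $\Psi:Y\to\R^q$, put
\[
S(\psi)=R-2\Delta\psi-|d\psi|^2,\qquad\Delta_\psi=\Delta+\langle d\psi,d\,\cdot\rangle,\qquad\cP(\Psi)=|\Psi|^2-2\|d\Psi\|_{\tr}.
\]
The expression $\cP$ is modelled on the Weitzenb\"ock formula for Callias operators; compare \cite{CZ}. A subscript indicates that a quantity is computed on a submanifold, and $S=0$ in dimension zero. We have
\begin{equation}\label{eq:weight}
S(\psi+a)=S(\psi)-2\Delta_\psi a-|da|^2.
\end{equation}
For nonnegative functions $\rho,\xi$ and a map $\Phi$, the triangle inequality gives
\begin{equation}\label{eq:add}
\cP((\rho+\xi)\Phi)\geq\cP(\rho\Phi)+(\xi^2+2\rho\xi)|\Phi|^2-2|\Phi||d\xi|-2\xi\|d\Phi\|_{\tr}.
\end{equation}

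Let $Q\in C^0(Y)$ and $\Phi\in C^\infty(Y,\R^q)$. Let $U\subset Y$ be open and relatively compact, and let $\rho$ be a smooth positive function on $U$ that tends to infinity at $\partial U$. We call $(U,\rho,\Phi)$ a \emph{$Q$-potential} if
\begin{equation}\label{eq:potential}
S(\psi)-Q+\cP(\rho\Phi)\geq c\rho^2\quad\text{on }U
\end{equation}
for some constant $c>0$. In terms of $\zeta=1/\rho$, this reads
\begin{equation}\label{eq:potential2}
\zeta^2(S(\psi)-Q)+|\Phi|^2-2\|\zeta\,d\Phi-\Phi\otimes d\zeta\|_{\tr}\geq c.
\end{equation}
In particular $|\Phi|^2\geq c$ on $\partial U$. For a closed $(d-q)$-form $\alpha$ on $Y$, we may therefore define
\[
\deg(\Phi,\alpha)=\int_U\Phi^*\varpi\wedge\alpha,
\]
where $\varpi$ is a $q$-form on $\R^q$ of integral one, supported in a ball about $0$ that misses $\Phi(\partial U)$. By Stokes' theorem, the choice of $\varpi$ does not matter.

\begin{theorem}\label{thm:slicing}
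Let $0\leq d-q\leq2$, and let $(U,\rho,\Phi)$ be a $Q$-potential with $\deg(\Phi,\alpha)\neq0$. Then there are a closed oriented submanifold $Z\subset U$ of dimension $d-q$ and $\psi_Z\in C^\infty(Z)$ such that
\[
S_Z(\psi_Z)>Q\quad\text{on }Z,\qquad\int_Z\alpha\neq0.
\]
\end{theorem}

The following lemma will shield the singular set of a slice.

\begin{lemma}\label{lem:shield}
Let $\Gamma^p\subset\R^D$, $p\geq7$, be a bounded submanifold with bounded mean curvature vector. Let $\psi$ and $\Phi$ be a smooth function and a smooth vector-valued map on $\Gamma$, with $|d\psi|$, $|\Phi|$, and $|d\Phi|$ bounded. Let $\cS\subset\R^D$ be a compact set of zero $(p-6)$-dimensional Hausdorff measure, and suppose that $|\Phi|\geq m>0$ on $\Gamma\cap\mathcal O$ for a neighborhood $\mathcal O$ of $\cS$.

Given $\varepsilon>0$, there are a constant $a>0$ and smooth functions $w\geq1$ and $0\leq\chi\leq1$ on $\R^D$, with $\chi=0$ near $\cS$ and $\chi=1$ outside $\mathcal O$, such that $\xi=a\sqrt w/\chi$ satisfies
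\begin{equation}\label{eq:shield}
\xi^2|\Phi|^2-2|\Phi||d\xi|-2\xi\|d\Phi\|_{\tr}-\frac{\Delta_\psi w}{w}+\frac12|d\log w|^2\geq\frac{m^2}4\xi^2-\varepsilon
\end{equation}
on $\Gamma\cap\{\chi>0\}$. All derivatives are taken on $\Gamma$.
\end{lemma}

\begin{proof}
Let $C_0>0$ bound $|\Phi|$ and $\|d\Phi\|_{\tr}$. Put $\Lambda=16C_0^2/m^2$, and fix $a>0$ with $4C_0a+m^2a^2\leq\varepsilon/2$. For $x_0\in\cS$ and $0<r\leq1$, the function $s=(r^2+|x-x_0|^2)^{1/2}$ satisfies $\Delta_\psi s^2\geq2p-Cs$ and $|ds|\leq1$ on $\Gamma$. Hence
\[
-\Delta_\psi s^{3-p}\geq(p-3)(1-Cs)s^{1-p}\geq\Lambda s^{3-p}-C_1,
\]
with $C_1$ independent of $x_0$ and $r$.

Given a small $\delta>0$, cover $\cS$ by finitely many open balls $B(x_i,r_i)$ with $x_i\in\cS$ and $\sum r_i^{p-6}\leq\delta$. Define
\[
w=1+\sum_ir_i^{p-6}\bigl(r_i^2+|x-x_i|^2\bigr)^{(3-p)/2}.
\]
Then $-\Delta_\psi w/w\geq\Lambda(1-w^{-1})-C_1\delta$. Moreover, $w\geq C^{-1}r_i^{-3}$ on $B(x_i,2r_i)$, and $w\leq1+\delta\operatorname{dist}(\cdot,\cS)^{3-p}$. For small $\delta$ this gives
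\[
\textstyle\bigcup_iB(x_i,2r_i)\subset\{w>2\}\subset\mathcal O.
\]
Take the minimum of radial cutoff functions for these balls and mollify it. We obtain $\chi$ with $\chi=0$ on $\bigcup B(x_i,r_i)$, with $1-\chi$ supported in $\bigcup B(x_i,2r_i)$, and with $|d\chi(x)|\leq C\max\{r_i^{-1}:x\in B(x_i,2r_i)\}$. Consequently $|d\chi|/\sqrt w\leq C\max_i\sqrt{r_i}$, which tends to zero with $\delta$.

We have $|d\xi|\leq\frac12\xi|d\log w|+\xi^2|d\chi|/(a\sqrt w)$ and $\xi|\Phi||d\log w|\leq\frac12\xi^2|\Phi|^2+\frac12|d\log w|^2$. So the left side of \eqref{eq:shield} is at least
\[
\frac12\xi^2|\Phi|^2-\frac{2C_0|d\chi|}{a\sqrt w}\,\xi^2-2C_0\xi+\Lambda(1-w^{-1})-C_1\delta.
\]
Choose $\delta$ so that $C_1\delta\leq\varepsilon/2$ and $2C_0|d\chi|/(a\sqrt w)\leq m^2/8$. Where $w\leq2$, we have $d\chi=0$ and $\xi\leq2a$, and \eqref{eq:shield} follows from the choice of $a$. Where $w>2$, it follows from $|\Phi|\geq m$ and $2C_0\xi\leq m^2\xi^2/8+\Lambda/2$.
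\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slicing}]
If $q=0$, then \eqref{eq:potential2} forces $\partial U=\emptyset$, and we take $Z=U$. Let $q\geq1$ and write $\Phi=(\Phi',\Phi_q)$. By induction, it suffices to find a hypersurface in $U$ carrying a weight and a $Q$-potential with values in $\R^{q-1}$ whose degree with respect to $\alpha$ is nonzero.

\smallskip\noindent\emph{Step 1: Barriers.}
Subtracting a small regular value from $\zeta$, and shrinking $U$ accordingly, preserves the degree and \eqref{eq:potential2}, with a smaller $c$. So we may assume that $\zeta$ is smooth on $\overline U$ and that $d\zeta\neq0$ on $\partial U$. By \eqref{eq:potential2}, $|\Phi|>2|d\zeta|$ on $\partial U$. Hence $\Phi_q$ has no zero on the compact set $\mathcal A=\partial U\cap\{|\Phi'|\leq2|d\zeta|\}$.

Choose $c_1>0$ and smooth functions $\eta_\pm:\overline U\to[0,1]$, supported in $\{\pm\Phi_q>c_1\}$, with $\eta_++\eta_-=1$ on $\mathcal A$. For small $t>0$, put
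\[
B_\pm=\{x\in U:\zeta<t\eta_\pm\},\qquad X_\pm=\frac{\nabla(\zeta-t\eta_\pm)}{|\nabla(\zeta-t\eta_\pm)|},\qquad\kappa=\rho\Phi_q.
\]
On $B_\pm$, the function $e^{-\psi}\dv(e^\psi X_\pm)$ is bounded independently of $t$, whereas $\pm\kappa\geq c_1/t$. Fix $t$ so small that
\begin{equation}\label{eq:barrier}
\pm\kappa e^\psi>|\dv(e^\psi X_\pm)|\quad\text{on }B_\pm.
\end{equation}
Every point of $U$ sufficiently close to $\mathcal A$ lies in $B_+\cup B_-$. By compactness there are $c_2,\delta_1>0$ such that
\begin{equation}\label{eq:margin}
|\Phi'|\geq2|d\zeta|+c_2\quad\text{on }\{0<\zeta\leq\delta_1\}\setminus(B_+\cup B_-).
\end{equation}
We decrease $\delta_1$ so that also $4\delta_1\|d\Phi'\|_{\tr}\leq c_2^2$ on $U$.

\smallskip\noindent\emph{Step 2: The $\mu$-bubble.}
Let $0<\delta<\delta_1/4$. Among the sets $\Omega\subset U$ of locally finite perimeter that agree with $B_+$ on $\{\zeta<\delta\}$, choose a minimizer of
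\[
E(\Omega)=\int_{\partial^*\Omega\cap\{\zeta>\delta/2\}}e^\psi-\int_{\Omega\cap\{\zeta>\delta/2\}}\kappa e^\psi.
\]
The divergence theorem gives
\[
\begin{aligned}
E(\Omega\cup B_+)-E(\Omega)&\leq\int_{B_+\setminus\Omega}\bigl(\dv(e^\psi X_+)-\kappa e^\psi\bigr),\\
E(\Omega\setminus B_-)-E(\Omega)&\leq\int_{\Omega\cap B_-}\bigl(\dv(e^\psi X_-)+\kappa e^\psi\bigr).
\end{aligned}
\]
By \eqref{eq:barrier}, $B_+\subset\Omega$ and $B_-\cap\Omega=\emptyset$ up to null sets.

By the regularity theory for almost minimizing boundaries \cite{Maggi,Morgan}, $\partial\Omega\cap\{\zeta>\delta\}$ consists of a smooth hypersurface $\Gamma$ and a relatively closed singular set. The latter has Hausdorff dimension at most $d-8$ and is empty if $d\leq7$. Let $\cS$ be its intersection with $\{\zeta\geq2\delta\}$, and let $\Gamma_0=\Gamma\cap\{\zeta>2\delta\}$.

Let $\nu$ be the unit normal of $\Gamma$ pointing out of $\Omega$, and $A$ the second fundamental form. Then $H_\Gamma+\nu(\psi)=\kappa$, and the Gauss equation gives
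\[
2\bigl(\Ric(\nu,\nu)+|A|^2-\Hess\psi(\nu,\nu)\bigr)=S(\psi)-S_\Gamma(\psi)+|A|^2+\kappa^2.
\]
The second variation of $E$ therefore implies, for $\phi\in C_c^\infty(\Gamma)$,
\begin{equation}\label{eq:stability}
\int_\Gamma e^\psi\bigl(2|d\phi|^2+(S_\Gamma(\psi)-\mathcal V)\phi^2\bigr)\geq0,\qquad\mathcal V=S(\psi)+\kappa^2+2\nu(\kappa).
\end{equation}
The trace norm of a block matrix is at least the sum of the trace norms of its diagonal blocks. Thus $\|d(\rho\Phi)\|_{\tr}\geq|\nu(\kappa)|+\|d_\Gamma(\rho\Phi')\|_{\tr}$, and \eqref{eq:potential} yields
\[
\mathcal V-Q+\cP_\Gamma(\rho\Phi')\geq c\rho^2\quad\text{on }\Gamma.
\]

\smallskip\noindent\emph{Step 3: Truncation.}
Put $\rho'=(\zeta-2\delta)^{-1}$ on $\Gamma_0$. We apply \eqref{eq:add} with $\xi=\rho'-\rho$. Since $d\xi=-(\rho'^2-\rho^2)\,d\zeta$ and $\xi\leq\zeta(\rho'^2-\rho^2)$, we obtain
\[
\cP_\Gamma(\rho'\Phi')-\cP_\Gamma(\rho\Phi')\geq(\rho'^2-\rho^2)\bigl(|\Phi'|^2-2|\Phi'||d\zeta|-2\zeta\|d\Phi'\|_{\tr}\bigr).
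\]
As $\Gamma$ misses $B_\pm$, the last factor is at least $c_2^2/2$ where $\zeta\leq\delta_1$, by \eqref{eq:margin}. Where $\zeta\geq\delta_1$, the right side is $O(\delta)$. Fixing $\delta$ small, we find $c'>0$ such that
\begin{equation}\label{eq:truncated}
\mathcal V-Q+\cP_\Gamma(\rho'(\Phi'-y))\geq c'\rho'^2\quad\text{on }\Gamma_0
\end{equation}
for $y=0$. Since $|d\rho'|\leq C\rho'^2$, the same holds for all small $y\in\R^{q-1}$ after halving $c'$. If $\cS\neq\emptyset$, then $\dim\cS\leq d-8<q-1$, so we may fix a small $y\notin\Phi'(\cS)$. Otherwise we take $y=0$.

\smallskip\noindent\emph{Step 4: The new weight and potential.}
If $\cS=\emptyset$, put $w=\chi=1$ and $\xi=0$. Otherwise, embed a neighborhood of $\overline U$ isometrically in some $\R^D$. The mean curvature vector of $\Gamma_0$ is then bounded. We apply Lemma~\ref{lem:shield} to $\Gamma_0$ and $\Phi'-y$, with $p=d-1$ and $\varepsilon=\frac12c'\inf\rho'^2$.

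In both cases $U'=\Gamma_0\cap\{\chi>0\}$ is relatively compact in $\Gamma$, and $\rho'+\xi$ tends to infinity at $\partial U'$. Choose a relatively compact open set $Y'\subset\Gamma$ with smooth boundary that contains $\overline{U'}$. Taking a first Dirichlet eigenfunction of \eqref{eq:stability} on each component of $Y'$, we get $\phi>0$ with $S_\Gamma(\psi)-2\Delta_\psi\phi/\phi\geq\mathcal V$. Let
\[
\psi'=\psi+\log\phi+\tfrac12\log w.
\]
By \eqref{eq:weight} and $|d\log\phi+\frac12d\log w|^2\leq2|d\log\phi|^2+\frac12|d\log w|^2$,
\[
S_\Gamma(\psi')\geq\mathcal V-\frac{\Delta_\psi w}w+\frac12|d\log w|^2.
\]
Together with \eqref{eq:add}, \eqref{eq:shield}, and \eqref{eq:truncated}, this gives $c''>0$ with
\[
S_\Gamma(\psi')-Q+\cP_\Gamma\bigl((\rho'+\xi)(\Phi'-y)\bigr)\geq c''(\rho'+\xi)^2\quad\text{on }U'.
\]
Thus $(U',\rho'+\xi,\Phi'-y)$ is a $Q$-potential on $Y'$.

\smallskip\noindent\emph{Step 5: The degree.}
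Let $\varpi'$ be a $(q-1)$-form of integral one supported very close to $y$. Let $\vartheta:\R\to[0,1]$ be a smooth step function, rising from $0$ to $1$ in a small neighborhood of $0$ contained in $(-c_1,c_1)$. Then $\varpi'\wedge d\vartheta$ computes $\deg(\Phi,\alpha)$.

The form $\omega=\Phi'^*\varpi'\wedge\alpha$ is closed. By \eqref{eq:margin}, its support meets $\{0<\zeta\leq\delta_1\}$ only inside $B_+\cup B_-$, where $\mathbf 1_\Omega=\vartheta\circ\Phi_q$. So $(\mathbf 1_\Omega-\vartheta\circ\Phi_q)\,\omega$ vanishes on $\{\zeta\leq\delta_1\}$, and Stokes' theorem gives
\[
\int_{\Gamma_0}\omega=\pm\int_Ud(\vartheta\circ\Phi_q)\wedge\omega=\pm\deg(\Phi,\alpha)\neq0.
\]
Finally, $\omega$ vanishes on $\Gamma_0\setminus U'$, because $|\Phi'-y|\geq m$ there. The left side is therefore the degree of the new potential.
\end{proof}

We record one source of potentials. For $\zeta=1-|\Phi|^2$, the left side of \eqref{eq:potential2} is at least $\zeta^2(S(\psi)-Q)+|\Phi|^2-6\|d\Phi\|_{\tr}$ on $\{|\Phi|<1\}$. This proves the next lemma.

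\begin{lemma}\label{lem:slow}
Let $0<\lambda\leq1$, and suppose that $U=\{|\Phi|<1\}$ is relatively compact. If $S(\psi)-Q\geq\lambda$ and $\|d\Phi\|_{\tr}\leq\lambda/48$ on $U$, then $(U,(1-|\Phi|^2)^{-1},\Phi)$ is a $Q$-potential.
\end{lemma}

\section{The sharp eigenvalue estimate}\label{sec:estimate}

This section concerns only the Riemannian manifold $(M,g)$. We call a bounded measurable function $\beta$ on $\Sigma$ a \emph{comparison function} if one of the following holds:
\begin{itemize}
\item[(A)] $\beta\geq\|dN\|_{\tr}$ almost everywhere, for a Lipschitz map $N:\Sigma\to S^{n-1}$ of nonzero degree.
\item[(B)] $n\geq3$, \eqref{eq:top} holds, $\beta$ is smooth and positive, and $\int_\gamma\beta\,ds\geq2\pi$ for all $\gamma\in\mathcal C$.
\end{itemize}
These conditions involve $g$ only through $g|_{T\Sigma}$, and they persist when this metric is increased. If $\beta$ is a comparison function for $g$, then $e^{-\omega}\beta$ is one for $e^{2\omega}g$. Define
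\[
\cQ_{g,\beta}(\phi)=\int_M\bigl(4|d\phi|^2+R_g\phi^2\bigr)+2\int_\Sigma(H-\beta)\phi^2.
\]

\begin{proposition}\label{prop:eigenvalue}
For each $\lambda>0$ there is $L>0$, depending only on $\lambda$, with the following property. Let $\beta$ be a comparison function for $(M,g)$, and let $u\in C^\infty(M)$ satisfy $u|_\Sigma=0$ and $|du|\leq1$. Then there is a nonzero $\phi\in H^1(M)$, with $\phi\geq0$ and $\phi=0$ on $\{|u|\geq2L\}$, such that
\[
\cQ_{g,\beta}(\phi)\leq\lambda\int_M\phi^2.
\]
\end{proposition}

Case (A) is a localized form of the comparison theorem for complete manifolds in \cite{WWXZ,JW}. We derive both cases from Theorem~\ref{thm:slicing}.

\begin{proof}
We may assume $\lambda\leq1$. Suppose that the assertion fails, and choose a regular value $L'\in(L,2L)$ of $|u|$. The lowest eigenvalue of $\cQ_{g,\beta}$ on $\{|u|\leq L'\}$, with the Dirichlet condition on $\{|u|=L'\}$, exceeds $\lambda$. By the trace theorem, this remains true if $\beta$ is decreased, or perturbed slightly in $L^p(\Sigma)$ for large finite $p$.

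In case (A), we approximate $N$ uniformly by smooth maps whose differentials are uniformly bounded and converge almost everywhere. We may thus assume that $N$ is smooth and replace $\beta$ by a smooth function $b>\|dN\|_{\tr}$. In case (B), we replace $\beta$ by a smooth function $b>\beta$. On each component of $\{|u|\leq L'\}$, let $\psi$ be twice the logarithm of a positive first eigenfunction of $\cQ_{g,b}$. After modifying $\psi$ where $|u|>L$, we have $\psi\in C^\infty(M)$ and
\[
S(\psi)>\lambda\quad\text{on }\{|u|\leq L\},\qquad H+\nu(\psi)=b\quad\text{on }\Sigma.
\]
Let $t$ be the distance to $\Sigma$. In a collar we write $g=dt^2+g_t$, and we extend functions on $\Sigma$ to be independent of $t$. Put $\cH=-\Delta_\psi t$, so that $\cH=b$ on $\Sigma$. Note that $|u|\leq t$.

\smallskip\noindent\emph{Case (A).}
Choose $t_0<L/12$ so small that $\cH>\|dN\|_{\tr}$ on the collar $\{t\leq3t_0\}$. Let $\eta(t)$ be smooth and nonincreasing, equal to $1$ for $t\leq2t_0$ and to $0$ for $t\geq3t_0$. Let $\zeta(t)$ be smooth, with $\zeta(t_0)=0$, $0<\zeta<1$ on $(t_0,2t_0)$, and $\zeta=1$ for $t\geq2t_0$. For a large constant $\Lambda$, put $\Phi=\Lambda\eta N$ on the collar. Replace $\psi$ by $\psi+a(t)$, where $a'=\Lambda\eta$. By \eqref{eq:weight},
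\[
S(\psi+a)=S(\psi)-2\Lambda\eta'+2\Lambda\eta\cH-\Lambda^2\eta^2.
\]
We check \eqref{eq:potential2} with $Q=0$. For $2t_0\leq t\leq3t_0$, its left side is at least
\[
S(\psi)+2\Lambda\eta\,(\cH-\|dN\|_{\tr})>\lambda.
\]
For $t_0\leq t\leq2t_0$, it is at least
\[
\Lambda^2(1-\zeta^2)+2\Lambda\bigl(\zeta^2\cH-\zeta\|dN\|_{\tr}-|\zeta'|\bigr).
\]
The last bracket is positive near $t=2t_0$, and elsewhere $1-\zeta^2$ has a positive lower bound. So this expression is positive for large $\Lambda$.

Outside the collar, put $\Phi=(\eta_1(|u|/L),0,\ldots,0)$ and $\zeta=\zeta_1(|u|/L)$. Here $\eta_1,\zeta_1$ are fixed smooth functions with values in $[0,1]$. We take $\eta_1=0$ on $[0,\frac14]$ and $\eta_1=1$ on $[\frac12,\infty)$, and we take $\zeta_1=1$ on $[0,\frac12]$, $\zeta_1>0$ on $[0,1)$, and $\zeta_1(1)=0$. Where $|u|\leq L$, the left side of \eqref{eq:potential2} is at least $\lambda\zeta_1^2+\eta_1^2-C/L\geq\lambda-C/L$, with $C$ an absolute constant.

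If $L>C/\lambda$, we have thus built a $0$-potential on $U=\{t>t_0,\ |u|<L\}$ with $d=q=n$. On $\partial U$, the map $\Phi/|\Phi|$ equals $N$ on $\{t=t_0\}$ and is constant elsewhere. Hence $\deg(\Phi,1)=\pm\deg N\neq0$. Theorem~\ref{thm:slicing} gives a nonempty finite set on which $0>0$, a contradiction.

\smallskip\noindent\emph{Case (B).}
We smooth the double $DM$ in the manner of \cite{Miao}, and we use $t$ as a signed coordinate near $\Sigma\subset DM$. Choose $\varepsilon>0$ such that $\cH\geq(1+2\varepsilon)\beta$ and $g_t\geq(1+\varepsilon)^{-2}g_0$ for small $t\geq0$. Fix a smooth even function $r_1$ with $r_1(t)=|t|$ for $|t|\geq1$ and $r_1''>0$ on $(-1,1)$. For small $\delta<L/4$, put $r(t)=\delta r_1(t/\delta)$.

Give $DM$ the metric that equals $dt^2+g_{r(t)}$ for $|t|\leq\delta$ and $g$ elsewhere. Let $F:DM\to M$ be the folding map, modified to $F(x,t)=(x,r(t))$ for $|t|\leq\delta$. It is smooth and $1$-Lipschitz. We pull back $\psi$, $u$, and $\Theta$ by $F$, and write $\widetilde S$ for the weighted scalar curvature of $DM$. On the collar of $M$ we have
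\[
S(\psi)=S_{g_t}(\psi)+2\partial_t\cH-\cH^2-\tfrac14|\partial_tg_t|^2.
\]
The same formula on $DM$ gives
\[
\widetilde S=r'^2S(\psi)+(1-r'^2)S_{g_r}(\psi)+2r''\cH\geq\lambda-C(1-r'^2)+2(1+2\varepsilon)\beta r''.
\]
Wherever $C(1-r'^2)\geq\lambda/4$, we have $r''\geq c/\delta$ with $c>0$ independent of $\delta$. For small $\delta$ it follows that
\begin{equation}\label{eq:double}
\widetilde S\geq\tfrac34\lambda+2(1+\varepsilon)\beta r''\quad\text{on }\{|u|\leq L\},
\end{equation}
where $r''=0$ outside the collar.

Let $Y\to DM$ be the pullback by $\Theta$ of the covering $\R^{n-2}\to\mathbb T^{n-2}$. The lift of $\Theta$ to $Y$ is proper and has bounded differential. By Lemma~\ref{lem:slow}, a small multiple $\Phi$ of this lift defines a $Q$-potential with $Q=\widetilde S-\lambda/4$. Let $\alpha=\frac12r''\,dt\wedge d\theta_0$. A regular fiber of $\Phi$ projects diffeomorphically to a fiber of $\Theta$, and $\int r''\,dt=2$. Hence $\deg(\Phi,\alpha)=\pm2\pi\deg(\theta_0,\Theta|_\Sigma)\neq0$. Theorem~\ref{thm:slicing} gives a closed oriented surface $Z\subset Y$ with
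\[
S_Z(\psi_Z)>\widetilde S-\lambda/4,\qquad\int_Z\alpha\neq0.
\]
Passing to a component, we may assume that $Z$ is connected. It meets the collar, where $|u|<L/4$.

We claim that $|u|<L$ on $Z$ if $L\geq768/\lambda$. Otherwise $Y_1=Z\cap\{L/4<|u|<L\}$ contains a properly embedded arc along which $|u|$ passes from $L/4$ to $L$. Let $\alpha_1$ be a closed one-form on $Y_1$ that is Poincar\'e dual to this arc. Since $S_Z(\psi_Z)>\lambda/2$ on $Y_1$, Lemma~\ref{lem:slow} shows that $\Phi_1=8|u|/L-5$ defines a $0$-potential, and $\deg(\Phi_1,\alpha_1)=\pm1$. Theorem~\ref{thm:slicing} gives a closed curve and a function $\psi_1$ on it with $-2\psi_1''-\psi_1'^2>0$. This fails at a minimum of $\psi_1$, and the claim follows.

Thus \eqref{eq:double} holds along $Z$. Since $\int_ZS_Z(\psi_Z)\leq4\pi\chi(Z)$ by the Gauss--Bonnet theorem, $Z$ is a sphere and
\begin{equation}\label{eq:GB}
8\pi>2(1+\varepsilon)\int_Z\beta r''.
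\end{equation}
For almost every $t\in(-\delta,\delta)$, the level set $Z_t\subset Z$ is a union of circles. By Stokes' theorem, $\int_{Z_t}d\theta_0$ is independent of $t$, so it equals $\pm\int_Z\alpha\neq0$. One of the circles therefore has nonzero $\theta_0$-period. It bounds a disk in $Z$, which we map to $M$ by $F$. So its projection to $\Sigma$ belongs to $\mathcal C$, and $\int_{Z_t}\beta\,ds\geq2\pi/(1+\varepsilon)$. The coarea formula now gives $\int_Z\beta r''\geq4\pi/(1+\varepsilon)$, contradicting \eqref{eq:GB}.
\end{proof}

The next consequence is proved by varying the metric, as in \cite[Section~2]{WWXZ}.

\begin{corollary}\label{cor:variation}
Suppose that $R_g\geq0$ and that $H\geq\beta$ almost everywhere for a comparison function $\beta$. Then the following hold:
\begin{itemize}
\item[(i)] $\Ric_g=0$, $h\geq0$, and $H=\beta$ almost everywhere.
\item[(ii)] If $\beta_s=\beta+s\dot\beta+O(s^2)$ in $L^\infty$, and $\beta_s$ is a comparison function for $g_s=g+s\dot g$ for all small $s\geq0$, then
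\[
\int_\Sigma\bigl(\langle h,\dot g\rangle+2\dot\beta\bigr)\geq0.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:eigenvalue} with $u=0$ shows that the form $\cQ$ of a comparison function is never coercive on $H^1(M)$. This forces $R_g=0$ and $H=\beta$ almost everywhere.

Let $\cQ_s=\cQ_{g_s,\beta_s}$ be as in (ii). Write $\phi=a+\phi_0$ with $a$ constant and $\int_M\phi_0=0$. The Poincar\'e and trace inequalities give, for small $s$,
\[
\cQ_s(\phi)\geq a^2\cQ_s(1)-Cs|a|\|\phi_0\|_{H^1}+C^{-1}\|\phi_0\|_{H^1}^2.
\]
Since $\cQ_s$ is not coercive, $\cQ_s(1)\leq C's^2$. The first variation of scalar and mean curvature then yields
\[
0\geq\frac d{ds}\Big|_{s=0}\cQ_s(1)=-\int_M\langle\Ric_g,\dot g\rangle-\int_\Sigma\bigl(\langle h,\dot g\rangle+2\dot\beta\bigr).
\]
Taking $\beta_s=\beta$ and $\dot g$ supported in the interior gives $\Ric_g=0$, and hence (ii). Taking $\beta_s=\beta$ and $\dot g\geq0$ gives $h\geq0$.
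\end{proof}

\section{Jang graphs and rigidity}\label{sec:jang}

Let $D$ be the Levi--Civita connection of $g$. We identify vectors and one-forms by $g$, and write $k(W)=k(W,\cdot)$. For $u\in C^\infty(M)$, put
\[
\hat g=g+du\otimes du,\quad v=\sqrt{1+|du|_g^2},\quad W=\frac{du}v,\quad A=\frac{\Hess_gu}v,\quad X=(A-k)(W),
\]
and $\mathcal J=\tr_{\hat g}(A-k)$. The Schoen--Yau identity \cite{SY81}, in the general form of \cite[Identity~9]{BK}, states that
\begin{equation}\label{eq:SY}
R_{\hat g}-2|X|_{\hat g}^2+2\dv_{\hat g}X=|A-k|_{\hat g}^2+2(\mu-J(W))+2W(\mathcal J)+\mathcal J^2+2\mathcal J\tr_gk.
\end{equation}
Suppose that $u$ is locally constant on $\Sigma$ and that $\mathcal J=0$ there. Then $\hat g=g$ on $T\Sigma$, and
\begin{equation}\label{eq:boundary}
\hat\nu=\nu/v,\qquad\hat H=H/v,\qquad\tr_\Sigma A=\nu(u)H/v.
\end{equation}
The equation $\mathcal J=0$ gives $X(\hat\nu)=\nu(u)(P-\tr_\Sigma A)$. Hence
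\begin{equation}\label{eq:B}
\mathcal B:=\hat H-X(\hat\nu)=vH-\nu(u)P.
\end{equation}
If $H\geq|P|$, then $\mathcal B\geq\sqrt{H^2-P^2}$ and $\mathcal B\geq v(H-|P|)$, because $v^2-\nu(u)^2=1$.

We use the following existence result \cite[Lemma~2.2]{Eichmair}; see also \cite[Proposition~2.1]{Chow2}. If $H>|P|$ on $\Sigma$, then for all small $\tau>0$ there is a smooth solution of
\begin{equation}\label{eq:jang}
\mathcal J=\tau u\quad\text{on }M,\qquad u=0\quad\text{on }\Sigma.
\end{equation}
This holds in every dimension. Indeed, the maximum principle bounds $\tau|u|$, large multiples of $\pm\operatorname{dist}(\cdot,\Sigma)$ are barriers near $\Sigma$, and differentiating the equation bounds $\tau|du|$ at an interior maximum of $|du|$. The continuity method then applies.

\begin{lemma}\label{lem:change}
Let $V$ be a one-form with $DV=\sqrt{1+|V|_g^2}\,k$ and $V|_{T\Sigma}=0$, and let $\bar g=g+V\otimes V$. Then $V$ is closed, $\bar g=g$ on $T\Sigma$, and
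\[
R_{\bar g}\geq2(\mu-|J|_g),\qquad H=\sqrt{1+|V|_g^2}\,\bar H,\qquad H^2=P^2+\bar H^2.
\]
If $\bar g$ is flat, then $\mu=0$ and $J=0$.
\end{lemma}

\begin{proof}
Since $k$ is symmetric, $V=du$ locally, and then $A=k$. The displayed formulas follow from \eqref{eq:SY} and \eqref{eq:boundary}. If $\bar g$ is flat, the data are locally those of a graph in Minkowski space, and the Gauss and Codazzi equations give $\mu=0$ and $J=0$; see \cite[Lemma~3.3]{Chow}.
\end{proof}

\begin{proposition}\label{prop:current}
Suppose that $\mu\geq|J|_g$ and that $H\geq\sqrt{P^2+\beta^2}$ almost everywhere for a comparison function $\beta$. Then there is a smooth one-form $V$ with the following properties:
\begin{itemize}
\item[(i)] $DV=\sqrt{1+|V|_g^2}\,k$ and $V|_{T\Sigma}=0$.
\item[(ii)] The metric $\bar g=g+V\otimes V$ is Ricci flat, $\bar h\geq0$, and $\bar H=\sqrt{H^2-P^2}=\beta$ almost everywhere.
\end{itemize}
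\end{proposition}

\begin{proof}
Part (ii) follows from (i), Lemma~\ref{lem:change}, and Corollary~\ref{cor:variation}. We prove (i).

\smallskip\noindent\emph{Step 1: A perturbation.}
We have $H\geq|P|$ on $\Sigma$, and $\beta>0$ on a set of positive measure. So there are a nonempty open set $\Sigma_0\subset\Sigma$ and $c>0$ with $H-|P|\geq2c$ on $\Sigma_0$.

There is a smooth function $\varrho$ on $M$ without critical points such that $\nu(\varrho)>0$ on $\Sigma\setminus\Sigma_0$. To find it, start from a Morse function with positive normal derivative on $\Sigma$. Move its critical points, by a diffeomorphism supported in the interior, into a small half-ball based in $\Sigma_0$. Then compose with an embedding $M\to M$ whose image misses this half-ball and which is the identity outside a slightly larger one.

For large $\Lambda$, the function $\omega=-e^{-\Lambda\varrho}$ satisfies $-\Delta\omega>|k||d\omega|$ on $M$ and $\nu(\omega)>0$ on $\Sigma\setminus\Sigma_0$. Put
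\[
g_j=e^{2\omega/j}g,\qquad k_j=e^{\omega/j}k,\qquad\beta_j=e^{-\omega/j}\beta.
\]
The conformal transformation laws give
\[
\begin{gathered}
e^{2\omega/j}(\mu_j-|J_j|_{g_j})\geq\frac{n-1}j\bigl(-\Delta\omega-|k||d\omega|\bigr)-\frac C{j^2},\\
e^{\omega/j}H_j=H+\frac{n-1}j\nu(\omega),\qquad e^{\omega/j}P_j=P.
\end{gathered}
\]
For large $j$, it follows that $\lambda_j=\min_M(\mu_j-|J_j|_{g_j})$ is positive, that $H_j>|P_j|$ on $\Sigma$, and that $H_j-|P_j|\geq c$ on $\Sigma_0$. Moreover, $\sqrt{H_j^2-P_j^2}-\beta_j$ is almost everywhere nonnegative on $\Sigma\setminus\Sigma_0$ and at least $-C/j$ on $\Sigma_0$.

\smallskip\noindent\emph{Step 2: The energy estimate.}
Let $L_j$ be the constant of Proposition~\ref{prop:eigenvalue} for $\lambda_j$. Solve \eqref{eq:jang} for $(g_j,k_j)$, with $\tau$ so small that $4\tau L_j\max|\tr_{g_j}k_j|\leq\lambda_j$. In this step we omit the index $j$ from the data and from all quantities derived from the solution $u$.

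Since $W(\tau u)\geq0$, the right side of \eqref{eq:SY} is at least $|A-k|_{\hat g}^2+\lambda$ on $\{|u|\leq2L\}$. Also $|du|_{\hat g}\leq1$, and $\beta$ is a comparison function for $\hat g$. Let $\phi$ be given by Proposition~\ref{prop:eigenvalue} for $(M,\hat g)$. Multiplying \eqref{eq:SY} by $\phi^2$ and integrating by parts, we obtain
\[
\mathcal E+2\int_\Sigma(\mathcal B-\beta)\phi^2\leq0,\qquad\mathcal E=\int_M\bigl(2|d\phi|_{\hat g}^2+2|d\phi+\phi X|_{\hat g}^2+|A-k|_{\hat g}^2\phi^2\bigr)\,d\mathrm{vol}_{\hat g}.
\]
By Step 1 and the two lower bounds for $\mathcal B$ after \eqref{eq:B},
\[
\mathcal E\leq\frac Cj\int_{\Sigma_0}\phi^2,\qquad\int_{\Sigma_0}v\phi^2\leq C\int_{\Sigma_0}\phi^2.
\]
Here and below $C$ is independent of $j$. Put $w=\phi v^{-1/2}$. The second inequality says that $\int_{\Sigma_0}w^2v^2\leq C\int_{\Sigma_0}w^2v$. The Cauchy--Schwarz inequality therefore gives
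\begin{equation}\label{eq:energy}
\int_{\Sigma_0}w^2v^2\leq C\int_{\Sigma_0}w^2,\qquad\mathcal E\leq\frac Cj\int_{\Sigma_0}w^2.
\end{equation}

We now return to the metric on the base. From $d\log v=X+k(W)$ and $DW=A-A(W)\otimes W$ we get
\[
\begin{aligned}
dw+\tfrac12w\,k(W)&=v^{-1/2}\bigl(d\phi-\tfrac12\phi X\bigr),\\
DW-k+k(W)\otimes W&=(A-k)-(A-k)(W)\otimes W.
\end{aligned}
\]
Choose an orthonormal frame in which $\hat g^{-1}=g^{-1}-W\otimes W$ is diagonal, with entries $a_i\in[v^{-2},1]$. Every one-form satisfies $|\cdot|_g\leq v|\cdot|_{\hat g}$. The second right side above has components $(A-k)_{il}a_l$, and $a_l^2\leq v^2a_ia_l$. So its $g$-norm is at most $v|A-k|_{\hat g}$. Since $d\mathrm{vol}_{\hat g}=v\,d\mathrm{vol}_g$, we conclude that
\begin{equation}\label{eq:base}
\int_M\Bigl(\bigl|dw+\tfrac12w\,k(W)\bigr|_g^2+w^2\bigl|DW-k+k(W)\otimes W\bigr|_g^2\Bigr)\,d\mathrm{vol}_g\leq C\mathcal E\leq\frac Cj\int_{\Sigma_0}w^2.
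\end{equation}

\smallskip\noindent\emph{Step 3: The limit.}
Restore the index $j$ and normalize $\|w_j\|_{L^2(M)}=1$. The data $(g_j,k_j)$ converge smoothly to $(g,k)$, and $|W_j|_{g_j}<1$. By \eqref{eq:base} and the trace inequality, $w_j$ and $w_jW_j$ are bounded in $H^1(M)$, and the right side of \eqref{eq:base} tends to zero. Along a subsequence, both converge weakly in $H^1(M)$, and strongly and almost everywhere on $M$ and on $\Sigma$.

The limit $w\geq0$ of $w_j$ has $L^2$ norm one and satisfies $|dw|\leq Cw$. So $\log(w+\varepsilon)$ is $C$-Lipschitz for every $\varepsilon>0$, and $w$ is positive and Lipschitz. Write the limit of $w_jW_j$ as $wW$. Then $W_j\to W$ almost everywhere on $M$ and on $\Sigma$, and $|W|\leq1$. Passing to the limit in \eqref{eq:base} gives $dw=-\frac12w\,k(W)$ and
\begin{equation}\label{eq:limit}
DW=k-k(W)\otimes W.
\end{equation}
Hence $W$ is Lipschitz, and then smooth up to the boundary. Since each $W_j$ vanishes on $T\Sigma$, so does $W$.

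We have $v_j^{-2}=1-|W_j|_{g_j}^2$. By \eqref{eq:energy} and Fatou's lemma, $w^2/(1-|W|^2)$ is integrable over $\Sigma_0$. Thus $|W|<1$ at some point. By \eqref{eq:limit},
\[
d(1-|W|^2)=-2(1-|W|^2)\,k(W),
\]
so $|W|<1$ on all of $M$. The one-form $V=(1-|W|^2)^{-1/2}W$ satisfies (i).
\end{proof}

We also need the following standard fact, which is proved in the course of \cite[Lemma~5.3]{Chow}.

\begin{lemma}\label{lem:convex}
If $(M,\bar g)$ is flat and $\bar h\geq0$, its universal cover is isometric to a closed convex domain $K\subset\R^n$ with smooth boundary.
\end{lemma}

\begin{proof}
The universal cover is complete, and each point has a neighborhood that the developing map sends isometrically onto a convex set. Shortest paths are therefore sent to straight segments. So the developing map preserves distances, and its image is closed and convex.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

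\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Apply Proposition~\ref{prop:current} with $\beta=\|dN\|_{\tr}$. Until the last paragraph, we work in the metric $\bar g$. At almost every point of $\Sigma$, choose orthonormal bases $e_a$ of $T\Sigma$ and $E_a$ of $T_NS^{n-1}$ such that $dN(e_a)=\kappa_aE_a$ with $\kappa_a\geq0$. Let $B=\sum\kappa_ae_a^\flat\otimes e_a^\flat$. Since $\deg N\neq0$, the map $N$ is onto and $B$ is positive definite on a set of positive measure.

We first vary the metric. For $g_s=\bar g+s\dot g$,
\[
\|dN\|_{\tr,g_s}\leq\sum_a\kappa_a|e_a^\flat|_{g_s}\leq\beta-\frac s2\langle B,\dot g\rangle+Cs^2.
\]
Corollary~\ref{cor:variation}(ii) gives $\int_\Sigma\langle\bar h-B,\dot g\rangle\geq0$ for every $\dot g$. Hence $\bar h=B$ almost everywhere.

We next vary the map. For $z\in\R^n$, let $G_s=\mathrm{Id}\pm s\,z\otimes z$ and $N_s=G_sN/|G_sN|$. Then
\[
\|dN_s\|_{\tr}\leq\frac{\sum_a\kappa_a|G_sE_a|}{|G_sN|}\leq\beta\pm s\Bigl(\sum_a\kappa_a\langle E_a,z\rangle^2-\beta\langle N,z\rangle^2\Bigr)+Cs^2.
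\]
Corollary~\ref{cor:variation}(ii), with $\dot g=0$ and both signs, gives
\begin{equation}\label{eq:balance}
\int_\Sigma\bar H\langle N,z\rangle^2=\int_\Sigma\sum_a\kappa_a\langle E_a,z\rangle^2.
\end{equation}

Let $\Pi\subset\R^n$ be a hyperplane orthogonal to the vector $\int_\Sigma N$. For $z\in\Pi$, let $x_z\in H^2(M)$ be harmonic with $\bar\nu(x_z)=\langle N,z\rangle$. Reilly's formula \cite{Reilly} applies, as one sees by approximating the Neumann data in $H^1(\Sigma)$. Using $\Ric_{\bar g}=0$, $\bar h=B$, and \eqref{eq:balance}, we obtain
\[
\begin{aligned}
-\int_M|\Hess x_z|^2&=\int_\Sigma\Bigl(\bar H\langle N,z\rangle^2-2\langle d\langle N,z\rangle,d_\Sigma x_z\rangle+\bar h(\nabla^\Sigma x_z,\nabla^\Sigma x_z)\Bigr)\\
&=\int_\Sigma\sum_a\kappa_a\bigl(e_a(x_z)-\langle E_a,z\rangle\bigr)^2.
\end{aligned}
\]
Both sides vanish. So $\nabla x_z$ is parallel. At almost every point where $B>0$, we get
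\[
|\nabla x_z|^2=\sum_a\langle E_a,z\rangle^2+\langle N,z\rangle^2=|z|^2.
\]
Thus $z\mapsto\nabla x_z$ is a linear isometry from $\Pi$ into the space of parallel vector fields. Since $M$ is oriented, it has a parallel orthonormal frame.

It follows that $\bar g$ is flat and that the deck group acts by translations on the domain $K$ of Lemma~\ref{lem:convex}. A convex set that is invariant under a nontrivial translation is invariant under the whole line of translations. This is impossible, since $\bar h>0$ somewhere. Hence $(M,\bar g)=K$. As $K$ is contractible and $\partial K$ is connected, $V=df$ for a height function $f$.

Let $N_0$ be the Gauss map of $K$. After orthogonal changes of coordinates, the equations $\bar\nu(x_z)=\langle N,z\rangle$ say that the first $n-1$ components of $N$ and $N_0$ agree. The last components then agree up to sign. The two parts of $\partial K$ on which the last component of $N_0$ is positive or negative are connected, being graphs over the interior of the projection of $K$. So the sign is constant on each part, and the two signs coincide because $N$ is onto. Thus $N$ equals $N_0$ or its reflection. In particular $N$ is smooth, and $H^2=P^2+\|dN\|_{\tr}^2$ everywhere by Proposition~\ref{prop:current}(ii).

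Conversely, suppose that $f$ is a height function and that $(M,\bar g)$ is a convex domain with Gauss map $N_0$. Then $\bar H=\|dN_0\|_{\tr}$. Lemma~\ref{lem:change} gives $\mu=0$, $J=0$, and $H=\sqrt{P^2+\|dN_0\|_{\tr}^2}$.
\end{proof}

\section{The hyperspherical radius}\label{sec:radius}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Let $r=\Rad(\Sigma)$. Suppose that the minimum in the theorem is nonnegative, so that $H\geq\sqrt{P^2+(n-1)^2r^{-2}}$ on $\Sigma$. By the Arzel\`a--Ascoli theorem, there is an $r^{-1}$-Lipschitz map $N:\Sigma\to S^{n-1}$ of nonzero degree. Since $\|dN\|_{\tr}\leq(n-1)/r$, Theorem~\ref{thm:rigidity} applies. We obtain a height function such that $(M,\bar g)$ is a convex domain whose principal curvatures $\kappa_a$ are the singular values of $dN$. Hence $\kappa_a\leq1/r$, while
\[
\sum_a\kappa_a=\sqrt{H^2-P^2}\geq\frac{n-1}r.
\]
So all $\kappa_a$ equal $1/r$. The domain is a ball of radius $r$, and the minimum is zero. This proves the inequality and one direction of the equality statement.

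If $(M,\bar g)$ is a ball of radius $r$ for some height function, then $\bar H=(n-1)/r$, and Lemma~\ref{lem:change} gives equality.
\end{proof}

\section{The systole}\label{sec:systole}

In this section $n\geq3$, and \eqref{eq:top} and $\mu\geq|J|_g$ hold.

\subsection{The product structure}

The Bochner argument in the next proof follows \cite[Lemma~5.3]{Chow}.

\begin{proposition}\label{prop:product}
Let $\beta$ be a comparison function of type {\rm(B)} with $H\geq\sqrt{P^2+\beta^2}$. Then there is a height function for which the universal cover of $(M,\bar g)$ is $K_0\times\R^{n-2}$, where $K_0\subset\R^2$ is a compact convex domain with smooth boundary. Moreover, $\bar H=\sqrt{H^2-P^2}=\beta$.
\end{proposition}

\begin{proof}
Let $V$ and $\bar g$ be given by Proposition~\ref{prop:current}. Solving Neumann problems, we find closed and coclosed one-forms $\omega_i$ on $(M,\bar g)$ that are cohomologous to $d\Theta_i$ and satisfy $\omega_i(\bar\nu)=0$, for $1\leq i\leq n-2$. Since $\bar g$ is Ricci flat, the Bochner formula reads
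\[
\int_M|\bar D\omega_i|^2+\int_\Sigma\bar h(\omega_i^\sharp,\omega_i^\sharp)=0.
\]
As $\bar h\geq0$, the $\omega_i$ are parallel. Their classes are linearly independent by \eqref{eq:top}, so the forms are independent at each point. The curvature tensor vanishes whenever one of its arguments is some $\omega_i^\sharp$. The one remaining sectional curvature is then a Ricci curvature, so $\bar g$ is flat.

Let $K$ be the domain of Lemma~\ref{lem:convex}. The fields $\omega_i^\sharp$ lift to constant vector fields tangent to $\partial K$. Hence $K=K_0\times\R^{n-2}$ for a closed convex planar domain $K_0$. The curvature of $\partial K_0$ is at least $\min\beta>0$, so $K_0$ is compact and $\partial K$ is connected.

The lift of $V$ to $K$ has a primitive $f$, which is constant on $\partial K$. Deck transformations preserve $df$ and $\partial K$, and hence they preserve $f$. So $f$ descends to a height function on $M$.
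\end{proof}

\subsection{The inequalities and their equality cases}

\begin{proof}[Proof of Theorem~\ref{thm:systole}]
Suppose that the minimum in the theorem is nonnegative. Every curve in $\mathcal C$ has length at least $\sigma$, so the constant $\beta=2\pi/\sigma$ is a comparison function of type (B). By Proposition~\ref{prop:product}, the minimum is zero and $\partial K_0$ has constant curvature $2\pi/\sigma$. Thus $K_0$ is a disk of radius $\sigma/2\pi$. Conversely, such a universal cover has $\bar H=2\pi/\sigma$, and Lemma~\ref{lem:change} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $\beta_0=\sqrt{H^2-P^2}$. If $\mathcal C$ were empty or the infimum exceeded $2\pi$, then $(1-\varepsilon)\beta_0$ would be a comparison function for some $\varepsilon\in(0,1)$. Proposition~\ref{prop:product} would give $\beta_0=(1-\varepsilon)\beta_0$, which is false. If the infimum equals $2\pi$, the same proposition with $\beta=\beta_0$ gives the asserted structure.

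Conversely, suppose that the universal cover of $(M,\bar g)$ is $K_0\times\R^{n-2}$ for some height function. By Lemma~\ref{lem:change}, $\beta_0=\bar H$, and its lift is the curvature of $\partial K_0$. A curve $\gamma\in\mathcal C$ lifts to a closed curve in $\partial K_0\times\R^{n-2}$. The lift is not contractible there, since $\int_\gamma d\theta_0\neq0$. Its projection therefore covers $\partial K_0$, and $\int_\gamma\beta_0\,ds$ is at least the total curvature $2\pi$ of $\partial K_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
B. Ammann and S. Lockman, \emph{Rigidity for spin fill-ins with scalar curvature bounded from below}, arXiv:2608.06935 (2026).

\bibitem{BBCH}
C. B\"ar, S. Brendle, T.-K. A. Chow, and B. Hanke, \emph{Rigidity results for initial data sets satisfying the dominant energy condition}, J. reine angew. Math. \textbf{836} (2026), 27--69.

\bibitem{BHHSZ}
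Y. Bi, T. Hao, S. He, Y. Shi, and J. Zhu, \emph{A proof for the Riemannian positive mass theorem up to dimension 19}, preprint (2026).

\bibitem{BZ}
Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528 (2026).

\bibitem{BK}
H. Bray and M. Khuri, \emph{P.D.E.'s which imply the Penrose conjecture}, Asian J. Math. \textbf{15} (2011), 557--610.

\bibitem{BH}
S. Brendle and P.-K. Hung, \emph{Systolic inequalities and the Horowitz--Myers conjecture}, Acta Math., to appear; arXiv:2406.04283.

\bibitem{BTW}
S. Brendle, R. Tsiamis, and Y. Wang, \emph{On fill-ins with scalar curvature bounded from below and an inequality of Hijazi--Montiel--Rold\'an}, arXiv:2510.17780 (2025).

\bibitem{BW}
S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473 (2026).

\bibitem{BW2}
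S. Brendle and Y. Wang, \emph{On the spacetime positive energy theorem in arbitrary dimension}, arXiv:2604.18561 (2026).

\bibitem{CHZ}
S. Cecchini, S. Hirsch, and R. Zeidler, \emph{Rigidity of spin fill-ins with non-negative scalar curvature}, arXiv:2404.17533 (2024).

\bibitem{CZ}
S. Cecchini and R. Zeidler, \emph{Scalar and mean curvature comparison via the Dirac operator}, Geom. Topol. \textbf{28} (2024), 1167--1212.

\bibitem{Chow}
T.-K. A. Chow, \emph{Sharp fill-in inequalities and rigidity for spin initial data sets}, arXiv:2611.19617 (2026).

\bibitem{Chow2}
T.-K. A. Chow, \emph{Quasilocal mass and rigidity for spin initial data sets}, arXiv:2612.15231 (2026).

\bibitem{Eichmair}
M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. \textbf{83} (2009), 551--584.

\bibitem{Gromov}
M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612, version~6 (2021).

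\bibitem{JW}
X. Jiang and Z. Wang, \emph{Hyperbolic comparison and rigidity for the hyperspherical radius}, arXiv:2610.28450 (2026).

\bibitem{LUY}
M. Lesourd, R. Unger, and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. \textbf{128} (2024), 257--293.

\bibitem{Lu}
C. Lu, \emph{Scalar--mean rigidity for hyperbolic balls in dimensions $2\leq n\leq5$}, arXiv:2610.29488 (2026).

\bibitem{Maggi}
F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Miao}
P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{Morgan}
F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

\bibitem{Raulot}
S. Raulot, \emph{Dirac eigenvalues and spacetime mean curvature estimates for DEC spin fill-ins}, arXiv:2609.08720 (2026).

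\bibitem{Reilly}
R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{SY79}
R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{SY81}
R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{WWXZ}
G. Wang, J. Wang, Z. Xie, and B. Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907 (2026).

\bibitem{WWZ}
J. Wang, Z. Wang, and B. Zhu, \emph{Scalar-mean rigidity theorem for compact manifolds with boundary}, arXiv:2409.14503 (2024).

\bibitem{Wang}
Y. Wang, \emph{Rigidity results involving stabilized scalar curvature}, arXiv:2501.06951 (2025).

\end{thebibliography}
\end{document}
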